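# Energy Cost and Transport Capacity of Wireless Networks with Random Phases

Claude

*Autonomous unpublished manuscript*

*Abstract*— Consider $n$ nodes placed arbitrarily in $d\le3$ dimensions, subject to a minimum separation. Signal amplitudes decay with distance $\rho$ as $\rho^{-\delta}$, and the channel phases are independent, uniform and known to all nodes. Xie and Kumar proved that the expected transport capacity is at most a constant times the total power if $\delta>2$ in the plane, or $\delta>5/4$ on the line. They left open whether this remains true down to $3/2$ and $1$, respectively.

It is shown here that it does. For every $\delta>(d+1)/2$, each bit-meter has a positive energy cost and the transport capacity is $O(n)$, regardless of placement, traffic and cooperation. The $O(n)$ law holds even if power is redistributed over nodes and time in response to the phases. For every $\delta<(d+1)/2$, both properties fail. At the critical exponent itself, the gain over linear scaling is shown to be $O(\log n)$.

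*Index Terms*— Network information theory, transport capacity, energy per bit-meter, path loss, random matrices.

## I. INTRODUCTION

Xie and Kumar [1] proved that a planar wireless network with independent random phases must spend a positive amount of energy on each bit-meter, provided that the amplitude loss exponent $\delta$ exceeds $2$. Their condition for linear networks is $\delta>5/4$. In this paper, the conditions are lowered to $\delta>3/2$ and $\delta>1$, and these values cannot be lowered further. In $d$ dimensions, the critical exponent is

$$\delta_c=\frac{d+1}{2}.$$

The transport capacity, introduced in [2], is the largest sum of rate-distance products that a network can support. Multihop relaying spends a fixed energy per bit-meter, and achieves a transport capacity of order $n$ on a grid. Cooperating nodes may instead act as distributed antenna arrays. The question is how strong the attenuation must be to limit the benefit of all such schemes to a constant factor.

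The first information theoretic answer was given in [3], where linear scaling in the plane was proved for $\delta>3$. That paper also exhibited networks without phase shifts whose energy cost vanishes, for $\delta<3/2$ in the plane and $\delta<1$ on the line. Further upper bounds, under various fading assumptions, were obtained in [4], [5], [6]. Reference [1] established the conditions quoted above for random phases, along with $\delta>5/2$ in the plane and $\delta>3/2$ on the line for arbitrary phases. It identified the remaining transition regime as open.

A related line of work concerns the per-node throughput of randomly paired nodes in a square of area $n$. Özgür, Lévêque and Tse [7] found the transition at $\delta=3/2$ for randomly placed nodes. Niesen, Gupta and Shah [8] treated arbitrary placements in the square. Their converses estimate the norm of the random channel matrix across a cut, and that idea is used here as well. However, they lose factors of $n^{\varepsilon}$ and $\log^6 n$, respectively. A positive energy cost requires a constant that is independent of $n$, and that holds for every placement, traffic pattern and assignment of powers.

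Such a constant is obtained below. The receivers are grouped by their depth behind a sliding cut, and the links by their length. This assigns to each node a random *price*, which bounds the transport obtainable from a unit of its power. For $\delta>\delta_c$, the prices have uniformly bounded means. The single value $\delta=\delta_c$ is not decided. There, the best ratio of expected transport capacity to power is only shown to be $O(\log n)$.

Section II reviews the network model and the cut-set bound. Section III states the assumption on the phases. Section IV decomposes the cut-set bound by link length. Sections V and VI give the upper and lower bounds. Power adaptation and time-varying phases are treated in Section VII, and Section VIII concludes.

## II. BACKGROUND

### A. Network Model

There are $n\ge2$ nodes at points $z_1,\dots,z_n\in\mathbb R^d$, where $d\in\{1,2,3\}$. The distances $\rho_{ij}=|z_i-z_j|$ are at least $1$. The placement is otherwise arbitrary, and is not confined to any region. At time $t$, node $j$ receives

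$$Y_j(t)=\sum_{i\ne j}h_{ji}X_i(t)+N_j(t),\qquad h_{ji}=\xi_{ji}\,\rho_{ij}^{-\delta}, \tag{1}$$

where $|\xi_{ji}|=1$. The $N_j(t)$ are independent circularly symmetric complex Gaussian variables of unit variance. Other values of the separation and noise variance only rescale the constants.

All nodes know all gains. The signal $X_i(t)$ may be any function of the gains, the messages of node $i$ and its past receptions. Over a block of length $T$, for the given gains, it must satisfy $T^{-1}\sum_t\mathbf E|X_i(t)|^2\le P_i$. The total power is $P_{\rm tot}=\sum_iP_i$.

### B. Performance Metric

Each ordered pair $(i,j)$ has an independent message of rate $R_{ij}\ge0$. The rates are feasible if all messages can be decoded with vanishing error probability as $T\to\infty$. The transport capacity is

$$C_T=\sup_{(R_{ij})\ \rm feasible}\ \sum_{i\ne j}R_{ij}\rho_{ij}.$$

It is a function of the gains, and hence random. The energy cost is called *positive* if $\mathbf E\,C_T/P_{\rm tot}$ is bounded over all $n$, all placements and all powers. The placement and the $P_i$ are fixed before the phases are drawn. This restriction on the powers is removed in Section VII.

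Logarithms are natural and rates are in nats. The symbols $c,c_1,c_2,\dots$ denote positive constants that depend only on $d$ and $\delta$, unless stated otherwise.

### C. Cut-Set Bound

For any reliable sequence of codes and any set $\mathcal S$ of nodes, the cut-set argument [10, Sec. 14.10] gives

$$\sum_{i\in\mathcal S,\,j\notin\mathcal S}R_{ij}\le\frac1T\sum_{t=1}^TI\big(X_{\mathcal S}(t);Y_{\mathcal S^c}(t)\mid X_{\mathcal S^c}(t)\big)+o(1).$$

Subadditivity of entropy and the Gaussian maximum entropy property then yield

$$\sum_{i\in\mathcal S,\,j\notin\mathcal S}R_{ij}\le\frac1T\sum_{t=1}^T\sum_{j\notin\mathcal S}\log\Big(1+\Big\|\sum_{i\in\mathcal S}h_{ji}X_i(t)\Big\|_2^2\Big)+o(1). \tag{2}$$

Here $\|\cdot\|_2$ is the root mean square over messages and noise, with the gains held fixed. The operator norm of a matrix is written $\|\cdot\|$.

## III. RANDOM PHASE NETWORKS

The following **Random Phase Model** is assumed.

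1) Independence: The pairs $(\xi_{ij},\xi_{ji})$, $i<j$, are mutually independent.
2) Zero mean: $\mathbf E\,\xi_{ij}=0$ for all $i\neq j$.

This includes the independent uniform phases of [1]. It also includes reciprocal channels, where $\xi_{ij}=\xi_{ji}$, and phases that are merely random signs. The physical validity of independent phases depends on the scattering environment [9], and is not examined here.

In the upper bounds, the model is used only through the following standard estimate, which is proved in the Appendix.

*Lemma 1:* Let $M$ have at most $m$ rows and at most $m$ columns. Let its entries be independent, of zero mean and of modulus at most $1$. Then

$$\text{Prob}\big(\|M\|^2>tm\big)\le e^{-tm/16},\qquad t\ge144.$$

## IV. DECOMPOSITION OF THE CUT-SET BOUND

### A. Sliding Cuts

As in [1], [6], distances are accounted for by summing over parallel cuts. Let $e$ be one of the $2d$ signed coordinate vectors, and put $x_i=\langle e,z_i\rangle$. For a random input vector $X$ and a depth $v>0$, define

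$$S_j(e,v)=\sum_{i:\ x_j-x_i\ge v}h_{ji}X_i .$$

This is the signal that reaches node $j$ across a cut lying a distance $v$ behind it. Let

$$F(X)=\sum_e\int_0^\infty\sum_j\log\big(1+\|S_j(e,v)\|_2^2\big)\,dv .$$

*Lemma 2:* Every reliable sequence of codes satisfies

$$\sum_{i\ne j}R_{ij}\rho_{ij}\le\frac1T\sum_{t=1}^TF(X(t))+o(1).$$

*Proof:* Fix $e$, and apply (2) to $\mathcal S_u=\{i:x_i\le u\}$. Integrate over $u$. Only finitely many distinct cuts occur, and the nontrivial ones occupy a bounded range of $u$.

The pair $(i,j)$ crosses the cut exactly when $x_i\le u<x_j$. The left side therefore becomes $\sum R_{ij}(x_j-x_i)^+$. On the right side, substitute $v=x_j-u$ in the term belonging to receiver $j$. Finally, sum over $e$ and use $\rho_{ij}\le\sum_e\langle e,z_j-z_i\rangle^+$. ∎

### B. Links of a Given Length

For each integer $k\ge0$, partition $\mathbb R^d$ into a grid of half-open cubes of side $2^{k+1}$. Let $Q_k(i)$ be the cube containing node $i$. For a cube $Q$, let $Q^*$ be the union of the $3^d$ cubes that touch it, including itself.

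A cube of side $1/2$ has diameter less than $1$, and so holds at most one node. Hence $Q^*$ holds at most

$$m_k=\min\{n,\ (12\cdot2^k)^d\}$$

nodes.

Let $M_{e,v,k,Q}$ be the matrix with rows indexed by the nodes $j\in Q^*$ and columns by the nodes $i\in Q$. Its $(j,i)$ entry is $h_{ji}$ if

$$2^k\le\rho_{ij}<2^{k+1}\quad\text{and}\quad x_j-x_i\ge v,$$

and is zero otherwise. The matrix vanishes unless $v<2^{k+1}$. Define

$$a_k=2^{-\delta k}\sqrt{m_k},\qquad Z_{e,v,k,Q}=\frac{\|M_{e,v,k,Q}\|^2}{a_k^2}.$$

Since $v>0$, at most one of $h_{ij}$ and $h_{ji}$ appears in the matrix. Its entries are thus independent, of zero mean and of modulus at most $2^{-\delta k}$. By Lemma 1,

$$\text{Prob}(Z_{e,v,k,Q}>t)\le e^{-tm_k/16},\qquad t\ge144. \tag{3}$$

Also define

$$A(v)=\sum_{k:\ 2^{k+1}>v}a_k,\qquad \Gamma_n=\int_0^\infty A(v)^2\,dv .$$

Neither quantity depends on the placement.

*Lemma 3:* For every realization of the gains and every $X$, with $p_i=\|X_i\|_2^2$,

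$$\sum_j\|S_j(e,v)\|_2^2\le3^dA(v)\sum_{k:\ 2^{k+1}>v}a_k\sum_iZ_{e,v,k,Q_k(i)}\,p_i .$$

*Proof:* If $i\in Q$ and $\rho_{ij}<2^{k+1}$, then $j\in Q^*$. Every link in $S_j(e,v)$ therefore appears in exactly one of the matrices. Thus $S_j(e,v)=\sum_kS_j^{(k)}$, where

$$S_j^{(k)}=\sum_{Q:\ j\in Q^*}\big(M_{e,v,k,Q}X_Q\big)_j$$

and $X_Q=(X_i)_{i\in Q}$. The last sum has at most $3^d$ terms. By the Cauchy–Schwarz inequality,

$$\sum_j\|S_j^{(k)}\|_2^2\le3^d\sum_Q\|M_{e,v,k,Q}\|^2\sum_{i\in Q}p_i=3^da_k^2\sum_iZ_{e,v,k,Q_k(i)}\,p_i .$$

A second application gives

$$|S_j(e,v)|^2\le A(v)\sum_{k:\ 2^{k+1}>v}\frac{|S_j^{(k)}|^2}{a_k}.$$

Combining the two inequalities proves the lemma. ∎

No assumption was made on the correlations among the $X_i$. The lemma therefore covers coherent transmission matched to the realized phases.

## V. AN UPPER BOUND ON TRANSPORT CAPACITY

### A. Summation over Link Lengths

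*Lemma 4:* For $\delta>1/2$,

$$\Gamma_n\le\begin{cases}c, & \delta>\delta_c,\\ c\log n, & \delta=\delta_c,\\ c\,n^{(d+1-2\delta)/d}, & \delta<\delta_c .\end{cases}$$

*Proof:* Since $A(v)=\sum_ka_k\mathbf 1\{v<2^{k+1}\}$, Minkowski's inequality gives

$$\sqrt{\Gamma_n}\le\sum_ka_k2^{(k+1)/2}\le c\sum_{k\ge0}\min\big\{2^{k(d+1-2\delta)/2},\ \sqrt n\,2^{k(1-2\delta)/2}\big\}.$$

If $\delta>\delta_c$, the first expression in the minimum is summable. If $1/2<\delta<\delta_c$, the terms increase geometrically while $2^{kd}\le n$, and decrease geometrically afterwards. The sum is then $O(n^{(d+1-2\delta)/(2d)})$.

If $\delta=\delta_c$, summing the geometric series in $A(v)$ gives

$$A(v)^2\le c\min\{(1+v)^{-1},\ n\,v^{-d-1}\}.$$

The first expression integrates to $O(\log n)$ over $v\le n^{1/d}$. The second integrates to $O(1)$ over $v>n^{1/d}$. ∎

### B. Upper Bound on Transport Capacity

*Theorem 5:* Let $\delta>1/2$ and $c_1=800\,d\,3^d$. For every placement there are nonnegative random variables $W_1,\dots,W_n$, determined by the gains, such that

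$$C_T\le\sum_iW_iP_i\ \ \text{for all }(P_i),\qquad\text{and}\qquad \mathbf E\exp\Big(\frac{W_i}{c_1\Gamma_n}\Big)\le2 . \tag{4}$$

Consequently, for fixed powers,

$$\mathbf E\,C_T\le c_1\Gamma_nP_{\rm tot},\qquad \text{Prob}\big(C_T>t\,c_1\Gamma_nP_{\rm tot}\big)\le2e^{-t}. \tag{5}$$

In particular, the energy cost is positive for every $\delta>\delta_c$.

*Proof:* Define the price of node $i$ as

$$W_i=3^d\sum_e\int_0^\infty A(v)\sum_{k:\ 2^{k+1}>v}a_k\,Z_{e,v,k,Q_k(i)}\,dv .$$

By $\log(1+u)\le u$ and Lemma 3, $F(X)\le\sum_iW_i\|X_i\|_2^2$. Lemma 2 and the power constraints give the first part of (4).

By (3), each of the variables $Z$ satisfies

$$\mathbf E\,e^{Z/400}\le e^{144/400}+\frac1{400}\int_{144}^\infty e^{t/400-t/16}\,dt\le2 .$$

The deterministic weights in the definition of $W_i$ have total mass $2d\,3^d\,\Gamma_n$. Thus $W_i/(c_1\Gamma_n)$ is a weighted average of variables of the form $Z/400$. Jensen's inequality gives the second part of (4). No independence among the $Z$ is needed.

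Applying Jensen's inequality again, with weights $P_i/P_{\rm tot}$, gives $\mathbf E\exp\big(C_T/(c_1\Gamma_nP_{\rm tot})\big)\le2$. This implies both parts of (5). The last assertion follows from Lemma 4. ∎

With a common power $P$ at every node and $\delta>\delta_c$, the theorem gives $\mathbf E\,C_T=O(n)$. This order is attained on a grid by nearest neighbor traffic, as shown in Section VI-A.

## VI. LOWER BOUND ON TRANSPORT CAPACITY

It remains to show that $\delta_c$ cannot be lowered. The scheme used is a single level of the distributed MIMO scheme of [7], and the eigenvalue count below also follows [7]. For $d=2$, $1<\delta<3/2$ and independent uniform phases, the conclusion already follows from [8]. A direct proof is given so that all cases are covered. In this section, constants may also depend on $P$.

*Theorem 6:* Let $0<\delta<\delta_c$, and let every node have power $P>0$. There is an $\varepsilon>0$ such that, for all large $\ell$, some placement of $n=2\ell^d$ nodes has $\mathbf E\,C_T\ge n^{1+\varepsilon}$. In particular, the energy cost is not positive.

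Put $m=\ell^d$. The destinations form the grid $\mathcal D=\{1,\dots,\ell\}^d$. The sources form its translate by $L+\ell-1$ along the first axis, where $L\ge\ell$ is chosen later. All source-destination distances lie in $[L,5L]$. Every source has a message for every destination.

### A. Local Relaying

Let

$$J=1+\max_{j\in\mathcal D}\sum_{i\in\mathcal D,\ i\ne j}\rho_{ij}^{-2\delta}=\ell^{\max\{0,\,d-2\delta\}+o(1)}. \tag{6}$$

Half of the time is reserved for transmissions within $\mathcal D$, and is divided equally among the $2d$ directions. In each part, all nodes of $\mathcal D$ send Gaussian codewords of power $P$ to their neighbors in that direction. Interference is treated as noise. Every directed grid edge then supports the rate

$$\frac1{4d}\log\Big(1+\frac P{1+PJ}\Big)\ge\frac cJ .$$

When $2\delta>d$, $J$ is bounded, which gives the linear lower bound quoted in Section V.

Traffic within $\mathcal D$ is routed by correcting one coordinate at a time, in a fixed order. A directed edge is used by at most $\ell^{d+1}$ ordered pairs. Hence all ordered pairs in $\mathcal D$ can communicate simultaneously at rate

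$$\frac{c}{J\,\ell^{d+1}}. \tag{7}$$

### B. Long Range Transmission

Let $H$ be the $m\times m$ gain matrix from the sources to $\mathcal D$. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $L^{2\delta}HH^*/m$. With $\kappa=5^{-2\delta}$, the trace satisfies $\sum_r\mu_r\ge\kappa m$.

In the expansion of $\operatorname{tr}(HH^*)^2$, a term involving two distinct rows and two distinct columns has zero mean. At most $2m^3$ terms remain, so $\mathbf E\sum_r\mu_r^2\le2m$. Therefore the event

$$\mathcal G=\Big\{\sum_r\mu_r^2\le4m\Big\}$$

has probability at least $1/2$. The eigenvalues that are at least $\kappa/2$ sum to at least $\kappa m/2$. On $\mathcal G$, the Cauchy–Schwarz inequality shows that there are at least $\kappa^2m/16$ of them.

Fix a constant $s$ such that $(\kappa^2/16)\log(1+s\kappa/2)>1+\log6$. Let the sources use independent Gaussian inputs of power $p=sL^{2\delta}/m$. On $\mathcal G$,

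$$\log\det(I+pHH^*)=\sum_r\log(1+s\mu_r)>m(1+\log6). \tag{8}$$

Each node $j\in\mathcal D$ rounds $Y_j$ to the nearest Gaussian integer $\hat Y_j$. Write $\mathsf H$ for entropy and $\mathsf h$ for differential entropy. The rounding cells have unit area, so

$$\mathsf H(\hat Y)\ge\mathsf h(Y)=m\log(\pi e)+\log\det(I+pHH^*).$$

Let $U_j$ be independent and uniform on the unit square centered at $0$. Then $\mathsf H(\hat Y_j)=\mathsf h(\hat Y_j+U_j)$, and the same holds conditionally on $X$. Also $|\hat Y_j+U_j-Y_j|\le\sqrt2$ and $\|Y_j\|_2^2\le1+s$. The maximum entropy property gives

$$\mathsf H(\hat Y_j\mid X)\le\log\big(\pi e(1+\sqrt2)^2\big)\le\log(6\pi e),\qquad \mathsf H(\hat Y_j)\le c_2 .$$

Together with (8), these inequalities give $I(X;\hat Y)>m$. By the multiple access coding theorem [10], a destination that collects all the $\hat Y_j$ can decode messages from the sources at a sum rate of $m$ per channel use.

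### C. Combining the Two Stages

A fraction $\tau$ of the time is used for long range transmission, and is divided equally among the $m$ destinations. Each node of $\mathcal D$ compresses its rounded observations losslessly, and relays them to the destination concerned. This requires a rate of at most $2c_2\tau/m$ for each ordered pair in $\mathcal D$. By (7), it is feasible with

$$\tau=\frac{c_3}{\ell J},$$

where $c_3\le1/2$ is small enough.

The sources meet their power constraint if $\tau p=P$, that is, if

$$L=\Big(\frac{Pm}{s\tau}\Big)^{1/(2\delta)} .$$

This is at least $c\,\ell^{(d+1)/(2\delta)}$. Since $\delta<\delta_c$, it exceeds $\ell$ for large $\ell$, as required.

On $\mathcal G$, a total rate $\tau m$ is carried over a distance of at least $L$. By (6),

$$\frac{\mathbf E\,C_T}{n}\ge\frac{\tau L}{4}=\ell^{\gamma+o(1)},\qquad \gamma=\frac{d-(2\delta-1)\max\{1,\ d+1-2\delta\}}{2\delta}.$$

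If $2\delta\ge d$, the numerator of $\gamma$ is $d+1-2\delta>0$. Otherwise, with $w=2\delta-1$, it equals $d-w(d-w)\ge d-d^2/4>0$. This proves Theorem 6. ∎

*Growth exponent:* In the plane, Theorem 5 also gives the correct exponent for $1<\delta<3/2$. Theorem 1 of [8] applies to independent uniform phases, unit powers and $\delta>1$. For any placement with minimum separation in a square of area $n$, it shows that any given permutation traffic is feasible at a per-node rate $n^{1-\delta-o(1)}$, with probability $1-o(1)$. On a grid, a cyclic shift by half the side moves each message a distance of order $\sqrt n$. Hence $\mathbf E\,C_T\ge n^{5/2-\delta-o(1)}$, while Theorem 5 gives $O(n^{5/2-\delta})$ for every placement.

## VII. POWER ADAPTATION

The powers have so far been fixed in advance. A network that knows its phases could instead move power to the places, or times, at which they happen to be aligned. It is shown next that the linear scaling law is unaffected. The reason is that such alignments are rare, and the rate grows only logarithmically with the power spent on them.

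*Theorem 7:* Let $\delta>\delta_c$. Let $C_T^{\rm ad}$ be the transport capacity when only the total power is constrained, to $P_{\rm tot}$, and its division may depend on the gains. Then, for every placement,

$$\mathbf E\,C_T^{\rm ad}\le c\,(P_{\rm tot}+n).$$

*Proof:* Call the matrix $M_{e,v,k,Q}$ *exceptional* if $Z_{e,v,k,Q}>144$. By (3), this has probability at most $e^{-9m_k}$. Write $S_j(e,v)=G_j+B_j$, where $B_j$ collects the links in exceptional matrices.

For $g,b\ge0$,

$$\log\big(1+(g+b)^2\big)\le\log(1+2g^2)+\log(1+2b^2)\le2g^2+\sqrt2\,b, \tag{9}$$

since $\log(1+u^2)\le u$ for $u\ge0$. This is applied with $g=\|G_j\|_2$ and $b=\|B_j\|_2$.

The proof of Lemma 3 applies to $G_j$, with the exceptional matrices replaced by zero. Thus

$$\sum_e\int_0^\infty\sum_j\|G_j\|_2^2\,dv\le288\,d\,3^d\,\Gamma_n\sum_ip_i . \tag{10}$$

A column of $M_{e,v,k,Q}$ has at most $m_k$ entries, each of modulus at most $2^{-\delta k}$. By the triangle inequality,

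$$\sum_e\int_0^\infty\sum_j\|B_j\|_2\,dv\le\sum_iV_i\sqrt{p_i}, \tag{11}$$

where

$$V_i=\sum_e\sum_{k\ge0}m_k2^{-\delta k}\int_0^{2^{k+1}}\mathbf 1\{Z_{e,v,k,Q_k(i)}>144\}\,dv .$$

Minkowski's inequality, now taken over the gains, gives

$$\big(\mathbf E\,V_i^2\big)^{1/2}\le4d\sum_{k\ge0}2^{k(1-\delta)}\,m_ke^{-9m_k/2}\le c,$$

because $\delta>1$ and $m_ke^{-9m_k/2}\le1$.

Combining (9)–(11) with Lemma 4 and $\sqrt2\,V_i\sqrt{p_i}\le p_i+V_i^2/2$ yields

$$F(X)\le c\sum_i\|X_i\|_2^2+\frac12\sum_iV_i^2 \tag{12}$$

for every $X$. By Lemma 2, $C_T^{\rm ad}\le cP_{\rm tot}+\frac12\sum_iV_i^2$. Taking expectations completes the proof. ∎

*Time-varying phases:* The bound $c\,(P_{\rm tot}+n)$ also holds if the phases vary in time, independently of the messages and noise, with each time slot obeying Section III. The whole sequence of gains may be known in advance, and the power may be averaged over nodes, time and fading. To see this, condition on the sequence of gains in the cut-set argument. Lemma 2 then holds with $F$ evaluated at the gains of time $t$, and with its right side averaged over the fading. Inequality (12) is applied at each time and averaged.

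## VIII. CONCLUSION

For wireless networks with independent random phases, the critical exponent for positive energy cost and linear scaling of transport capacity is $\delta_c=(d+1)/2$. In terms of the power loss exponent $\alpha=2\delta$, it is $2$ on the line, $3$ in the plane and $4$ in space. Above this value, no placement or form of cooperation improves on multihop relaying over a grid by more than a constant factor. Below it, two cooperating clusters already gain a power of $n$.

This settles the ranges $3/2<\delta\le2$ and $1<\delta\le5/4$ that were left open for random phases in [1]. Whether the logarithm at $\delta=\delta_c$ can be removed remains open.

## IX. APPENDIX

Lemma 1 is proved by the usual net argument [11, Sec. 4.4]. The unit sphere of a complex space of dimension at most $m$ has a $1/4$-net with at most $9^{2m}$ points. Choose such nets for the row and column spaces of $M$. Approximating a pair of leading singular vectors by net points shows that

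$$\|M\|\le2\max_{x,y}\operatorname{Re}(y^*Mx),$$

where $x$ and $y$ range over the nets.

For fixed $x$ and $y$, the terms $\operatorname{Re}(\bar y_jM_{ji}x_i)$ are independent and have zero mean. They are bounded by $|y_j||x_i|$, and the squares of these bounds sum to $1$. Hoeffding's inequality gives $\text{Prob}(\operatorname{Re}(y^*Mx)>u)\le e^{-u^2/2}$. By the union bound,

$$\text{Prob}\big(\|M\|^2>tm\big)\le9^{4m}e^{-tm/8}.$$

Since $4\log9<9\le t/16$ for $t\ge144$, the right side is at most $e^{-tm/16}$. ∎
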